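\documentclass[twoside,reqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{defn}[equation]{Definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newenvironment{roenumerate}{\begin{enumerate}[\upshape (i)]}{\end{enumerate}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Fb}{\overline{\F}_p}
\newcommand{\Rb}{\overline R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\sm}{\wedge}
\newcommand{\limone}{\lim\nolimits^{1}}
\DeclareMathOperator{\Ph}{Ph}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\Perf}{Perf}
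\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hocolim}{hocolim}

\begin{document}

\title{Chain conditions and telescopic phantom maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 55P42; Secondary 55P60, 19D55}
\keywords{Phantom map, $n$-phantom map, $n$-finite type, pure-injective spectrum, telescope, cyclotomic extension}

\begin{abstract}
Christensen and Hovey showed that the $F(n)$-localization of a spectrum of $n$-finite type is its own Mahowald--Rezk double dual and receives no nonzero $n$-phantom maps. The first part of this paper weakens the hypothesis for the second conclusion to a chain condition, which is also necessary for countable spectra. It also answers a question of Strickland in the negative. The second part shows that both conclusions fail for $L_n^fS^0$, at every prime and every height $n\geq2$. In fact every nonzero dualizable $T(n)$-local spectrum receives a nonzero phantom map.
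\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All spectra below are localized at a prime $p$, and $n$ is a positive integer. We write $\cC_n$ for the finite spectra of type at least $n$, $F(n)$ for a finite spectrum of type $n$, and $T(n)$ for the telescope of a $v_n$-self map of $F(n)$. Following Christensen and Hovey~\cite{CH}, we call a map \textbf{$n$-phantom} if it kills every map into its source from a member of $\cC_n$. A \textbf{phantom} map kills every map from a finite spectrum. A spectrum $Y$ has \textbf{$n$-finite type} if each homotopy group of $Y\sm F(n)$ is finite.

Theorem~3.13 of~\cite{CH}, which extends work of Mahowald and Rezk~\cite{MR}, draws two conclusions when $Y$ has $n$-finite type. The first is that $Y\to W_{n-1}^2Y$ is $F(n)$-localization, where $W_{n-1}Y$ is the Brown--Comenetz dual of $C_{n-1}^fY$. The second is that there are no nonzero $n$-phantom maps to $L_{F(n)}Y$. The main example is $Y=L_nS^0$, for which $L_{F(n)}Y=L_{K(n)}S^0$. More is now known in that case: a recent preprint~\cite{OAI} proves that each $\pi_iL_{K(n)}S^0$ is finitely generated over $\Z_p$.

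Section~\ref{se:chain} determines how far the two conclusions extend. The first is equivalent to $n$-finite type. The second holds under a much weaker descending chain condition, and is equivalent to that condition when $Y\sm F(n)$ has countable homotopy (Theorem~\ref{th:sharp}). These arguments are formal, and adapt the theory of pure-injective modules. We also answer Strickland's question from~\cite[Section~2.3]{CH}: there are spectra $X$, $Y$ and a finite $V$ with no nonzero phantom maps of any degree from $X$ to $Y$, but with one from $V\sm X$ to $Y$.

The example one would most like to add to the theorem is $L_n^fS^0$, whose $F(n)$-localization is the $T(n)$-local sphere. Christensen and Hovey expected that $L_2^fS^0$ does not have $2$-finite type, but it could still satisfy the chain condition. Section~\ref{se:tel} rules this out. Our main result, Theorem~\ref{th:phantom}, says that \emph{for every $p$ and every $n\geq2$, there is a nonzero phantom map to each spectrum $Y$ for which $Y\sm F(n)$ is a nonzero object of the thick subcategory generated by $T(n)$}. In particular, the $T(n)$-local sphere is pure-injective only for $n=1$. The phantom maps come from the trace maps of the cyclotomic tower, whose images we show to decrease strictly at every step.

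The closest earlier work is the disproof of the telescope conjecture by Burklund, Hahn, Levy and Schlank~\cite{BHLS}. We use their Adams operations and their asymptotic constancy theorem, and we follow their strategy of reducing to a trivial action. The introduction of~\cite{BHLS} announces, as forthcoming work with Carmeli and Yanovski, that some homotopy group of $T(n)$ is infinite for $n\geq2$. That statement follows from ours, and we claim no priority for it. We have not seen their proof, which may overlap with ours. Infinite homotopy groups do not by themselves produce phantom maps, as the examples after Theorem~\ref{th:sharp} show.

\section{A chain condition}\label{se:chain}

\subsection{Duality and $n$-phantom maps}

\begin{defn}
A spectrum $Y$ satisfies the \textbf{$n$-chain condition} if, for each $V\in\cC_n$, there is no infinite strictly descending chain of subgroups of $[V,Y]$ of the form $\ker(f^*\colon[V,Y]\to[U,Y])$, with $f\colon U\to V$ in $\cC_n$.
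\end{defn}

This is the analog of the condition that characterizes $\Sigma$-pure-injective modules~\cite{Zi}; see~\cite{KR} for related conditions on spectra. It depends only on $L_{F(n)}Y$, and it holds when $Y$ has $n$-finite type. All of our phantom maps will be produced by the following standard lemma.

\begin{lemma}\label{le:gray}
Let $U_0\to U_1\to\cdots$ be a sequence of spectra such that the groups $[U_j,Y]$ are countable and their images in $[U_0,Y]$ do not stabilize. Then there is a nonzero phantom map $\Sigma^{-1}\hocolim U_j\to Y$.
\end{lemma}

\begin{proof}
A tower of countable groups that is not Mittag-Leffler has nonzero $\limone$~\cite{Gr}. By the Milnor sequence, there is a nonzero map $\Sigma^{-1}\hocolim U_j\to Y$ that vanishes on each $\Sigma^{-1}U_j$. A map from a finite spectrum to the homotopy colimit factors through one of these stages.
\end{proof}

\begin{thm}\label{th:sharp}
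Let $Y$ be a spectrum.
\begin{roenumerate}
\item The map $Y\to W_{n-1}^2Y$ is $F(n)$-localization if and only if $Y$ has $n$-finite type.
\item If $Y$ satisfies the $n$-chain condition, then there are no nonzero $n$-phantom maps to $L_{F(n)}Y$. Moreover, $C_{F(n)}Y\to Y$ is a universal $n$-phantom map, and $L_{F(n)}Y\to W_{n-1}^2Y$ is a split monomorphism.
\item If $Y\sm F(n)$ has countable homotopy groups and $Y$ does not satisfy the $n$-chain condition, then there is a nonzero phantom map to $L_{F(n)}Y$.
\end{roenumerate}
\end{thm}

Part (i) is an easy complement to~\cite[Theorem~3.13]{CH}. Lee and Pstr\k{a}gowski~\cite{LP} use the same argument for $K(n)$-local spectra.

\begin{proof}
(i) Write $I$ for Brown--Comenetz duality. By~\cite[Proposition~3.10]{CH}, the map in question is $Y\to L_{F(n)}I^2Y$. So it is $F(n)$-localization exactly when $Y\sm F(n)\to I^2(Y\sm F(n))$ is an equivalence. The homotopy groups of $Y\sm F(n)$ are bounded $p$-groups, hence sums of cyclic groups. Such a group is its own double dual only when it is finite, since the dual of an infinite one has larger cardinality.

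(ii) Put $Z=L_{F(n)}Y$. The $F(n)$-local category is compactly generated, with compact objects $\cC_n$. An $n$-phantom map $X\to Z$ factors through an $n$-phantom map $L_{F(n)}X\to Z$. By~\cite[Theorem~1.8]{Kr}, all such maps vanish if $[-,Z]$ is injective among additive functors $\cC_n^{\mathrm{op}}\to\mathrm{Ab}$.

We check Baer's criterion. Let $G$ be a subfunctor of $[-,V]$, with $V\in\cC_n$, and let $\alpha\colon G\to[-,Z]$ be a natural map. For $f\in G(U)$, put
\[
A_f=\{z\in[V,Z] : zf=\alpha(f)\}.
\]
By naturality $\alpha(f)$ vanishes on the fibre of $f$, so $A_f$ is nonempty. It is therefore a coset of $\ker f^*$. The intersection $A_f\cap A_{f'}$ is the set associated to $(f,f')\colon U\vee U'\to V$. Hence, if we choose $f$ with $\ker f^*$ minimal, then $A_f$ lies in every $A_{f'}$. Any element of $A_f$ extends $\alpha$ to $[-,V]$.

The map $C_{F(n)}Y\to Y$ is $n$-phantom, and every $n$-phantom map to $Y$ vanishes in $Z$ and so factors through it. Finally, the fibre of $Z\to W_{n-1}^2Z=W_{n-1}^2Y$ maps to $Z$ by an $n$-phantom map~\cite[Proposition~3.10]{CH}, which must be zero.

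(iii) Take a strictly descending chain $\ker f_j^*$ in $[V,Y]$, and let $V_j$ be the cofibre of $(f_1,\dots,f_j)$. These form a sequence $V\to V_1\to V_2\to\cdots$ in $\cC_n$, and the image of $[V_j,Y]$ in $[V,Y]$ is $\ker f_j^*$. The groups $[V_j,Y]=[V_j,L_{F(n)}Y]$ are countable by the thick subcategory theorem. Now apply Lemma~\ref{le:gray}.
\end{proof}

Part (ii) covers many spectra that do not have $n$-finite type. For instance, the chain condition passes from $Y$ to any wedge of copies of $Y$. It also holds for a Lubin--Tate spectrum $E$ of height $n$ over an infinite perfect field, because $[V,E]$ is an $E_0$-module of finite length and the subgroups $\ker f^*$ are submodules.

\subsection{Strickland's question}

Write $\Ph(X,Y)_*$ for the graded group of phantom maps. Strickland asked whether $\Ph(X,Y)_*=0$ implies $\Ph(V\sm X,Y)_*=0$ for all finite $V$. This is proved in~\cite[Section~2.3]{CH} when $Y$ is an Eilenberg--Mac\,Lane spectrum or has finite type. It fails as soon as $Y$ is allowed two nonzero homotopy groups.

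\begin{prop}\label{pr:strickland}
Let $X$ be the Moore spectrum $M(p^\infty)$. There are a spectrum $Y$ with two nonzero homotopy groups and a two-cell spectrum $V$ such that $\Ph(X,Y)_*=0$ and $\Ph(V\sm X,Y)_*\neq0$.
\end{prop}

\begin{proof}
For an abelian group $A$, let $\rho(A)=\limone A[p^k]$, where the maps in the tower are multiplication by $p$. Since $X=\hocolim M(p^k)$, the phantom maps from $X$ to any $Y$ are given, up to a shift, by $\limone[M(p^k),Y]_*$. There are exact sequences of towers
\[
0\to\pi_{i+1}Y/p^k\to[\Sigma^iM(p^k),Y]\to(\pi_iY)[p^k]\to0,
\]
and the first tower consists of surjections. So $\Ph(X,Y)_*=0$ if and only if $\rho(\pi_iY)=0$ for all $i$.

Let $P=\prod_{l\geq1}\Z/p^l$ and let $N=\bigoplus_{l}\Z/p\subset P$. Then $\rho(N)=0$ because $pN=0$, and $\rho(P)=0$ because $\limone$ commutes with products. Put $A=P/N$. The sequences $0\to A[p^k]\to A\to p^kA\to0$ give an exact sequence
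\[
\Hom(\Z[1/p],A)\to\textstyle\bigcap_kp^kA\to\rho(A).
\]
The first group is zero, since $\Hom(\Z[1/p],P)$ and $\Ext(\Z[1/p],N)$ are zero. The second contains the nonzero class of $(p^{l-1})_l$. Hence $\rho(P/N)\neq0$.

Let $Y$ be the fibre of the map $HN\to\Sigma^{2p-2}HP$ given on each summand $H\F_p$ by the Steenrod operation $P^1$ (or $Sq^2$ if $p=2$), followed by the inclusion of that summand in $P$. The homotopy groups of $Y$ are $N$ and $P$, so $\Ph(X,Y)_*=0$. The class $\alpha_1$ (or $\eta$) acts from $\pi_0Y$ to $\pi_{2p-3}Y$ as the inclusion, up to a unit. If $V$ is the dual of the cone of this class, then $\pi_{2p-3}(DV\sm Y)=P/N$. Thus $\Ph(V\sm X,Y)_*=\Ph(X,DV\sm Y)_*$ is nonzero.
\end{proof}

\section{Telescopic phantom maps}\label{se:tel}

From now on $n\geq2$, and we work in $\infty$-categories. A ring is an $\mathbb E_1$-ring and a commutative ring is an $\mathbb E_\infty$-ring. Smash products of $T(n)$-local spectra are understood to be $T(n)$-localized.

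\subsection{The cyclotomic tower}

Carmeli, Schlank and Yanovski~\cite{CSY} construct Galois extensions $L_{T(n)}S^0[\omega_{p^s}]$ of the $T(n)$-local sphere with groups $(\Z/p^s)^\times$. Let $\Delta$ be the torsion subgroup of $\Z_p^\times$, and let $e$ be $1$ for odd $p$ and $2$ for $p=2$. Put
\[
\Phi_r=(L_{T(n)}S^0[\omega_{p^{r+e}}])^{h\Delta}.
\]
This is a $\Z/p^r$-Galois extension, so it is dualizable~\cite{Ro}, and $L_{T(n)}S^0[\omega_{p^{r+e}}]=\Phi_r[\omega_{p^e}]$. For fixed $r$, let $\tr_j\colon\Phi_{r+j}\to\Phi_r$ be the Galois trace. It is $\Phi_r$-linear, its composite with the inclusion of $\Phi_r$ is the sum of the Galois automorphisms, and $\tr_{j+1}$ factors through $\tr_j$.

\begin{thm}\label{th:trace}
Let $U$ be a finite spectrum of type $n$. There is an $r$ such that the images
\[
D_j=\operatorname{im}\bigl(\tr_j\colon[U,U\sm\Phi_{r+j}]\to[U,U\sm\Phi_r]\bigr),\qquad j\geq0,
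\]
decrease strictly. More precisely, $1_U\sm\tr_j(1)$ lies in $D_j$ but not in $D_{j+1}$.
\end{thm}

The proof occupies the remaining subsections. First we deduce the main result.

\begin{thm}\label{th:phantom}
Let $n\geq2$, and suppose that $Y\sm F(n)$ is nonzero and lies in the thick subcategory generated by $T(n)$. Then there is a nonzero phantom map to $Y$. In particular, this holds for every nonzero dualizable $T(n)$-local spectrum $Y$.
\end{thm}

\begin{proof}
Put $Z=Y\sm F(n)$. This is a compact $L_n^f$-local spectrum, so by~\cite{Ne} we have $Z\vee\Sigma Z\simeq L_n^fU$ for some finite $U$, which must have type $n$. Take $r$ as in Theorem~\ref{th:trace} and put
\[
U_j=(S^0\vee S^{-1})\sm DF(n)\sm U\sm D\Phi_{r+j},
\]
where $D\Phi_{r+j}$ is the $T(n)$-local dual. The duals of the traces make these spectra into a sequence, and
\[
[U_j,Y]=[U\sm D\Phi_{r+j},Z\vee\Sigma Z]=[U,U\sm\Phi_{r+j}].
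\]
The smash product of $F(n)$ or $U$ with a dualizable $T(n)$-local spectrum is compact in the $T(n)$-local category, and so lies in the thick subcategory generated by $T(n)$. This gives the last sentence of the theorem. It also shows that the groups $[U_j,Y]$ are countable. Their images in $[U_0,Y]$ are the $D_j$, so Lemma~\ref{le:gray} applies.
\end{proof}

\begin{cor}\label{co:tel}
Let $n\geq2$ and $1\leq m\leq n$, and let $Y=L_n^fV$ for a finite $V$ with $K(n)_*V\neq0$. Then there is a nonzero phantom map to $L_{F(m)}Y$. Consequently $Y$ does not satisfy the $m$-chain condition, $Y$ does not have $m$-finite type, and $L_{F(m)}Y\to W_{m-1}^2Y$ has no retraction.
\end{cor}

\begin{proof}
Since $L_{F(m)}Y\sm F(n)=L_n^f(V\sm F(n))$, Theorem~\ref{th:phantom} applies to $L_{F(m)}Y$. The rest follows from Theorem~\ref{th:sharp} and the absence of nonzero $m$-phantom maps to $W_{m-1}^2Y$~\cite[Corollary~3.8]{CH}.
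\end{proof}

At height one $L_1^f=L_1$, and both conclusions of~\cite[Theorem~3.13]{CH} hold. So each of them holds for $L_n^fS^0$ exactly when the telescope conjecture holds at height $n$. Our argument does not decide the finer question of whether $\pi_*L_{T(n)}S^0$ contains a nonzero $n$-phantom class.

\subsection{Results from algebraic $K$-theory}

In the rest of the paper, rings, $\THH$ and $\TC$ are $p$-completed, and $\Sp$ is the $p$-complete sphere. We write $\cK=L_{T(n)}K$. Let $R$ be the $p$-completion of the Hahn--Wilson $\mathbb E_3$-$MU$-algebra $BP\langle n-1\rangle$. We will use the following five results.

\begin{enumerate}[\upshape (A)]
\item \cite[Theorem~5.4]{BHLS}. There is a locally unipotent action of $\Z$ on $R$ by Adams operations, as an $\mathbb E_1\otimes\mathbb A_2$-ring. Let $E$ be Lubin--Tate theory of height $n-1$ over $\Fb$, and let $\mu=\mu_{p^{n-1}-1}$. There is an equivalence of rings $L_{T(n-1)}R\simeq E^{h(\mu\rtimes\widehat\Z)}$. It is equivariant for $p^k\Z$ when $k$ is large, where $\Z$ acts on $E$ through a central element $\ell\in\Z_p^\times$ of infinite order.

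\item \cite[Theorems~C and~4.30]{BHLS}. Give $R$ this action or the trivial one, and let $V$ be finite of type $n+1$. For all large $k$, the spectrum $\THH(R^{hp^k\Z})$ is bounded below, $V\sm\TR(R^{hp^k\Z})$ is bounded, and there is an equivalence
\[
V\sm\THH(R^{hp^k\Z})\simeq V\sm\THH(\Sp^{Bp^k\Z})\sm\THH(R)
\]
of $\THH(\Sp^{Bp^k\Z})$-modules in cyclotomic spectra.

\item \cite{LMMT,Le}; see \cite[Section~6]{BHLS}. If $A$ is a connective $T(n)$-acyclic ring with a $\Z$-action, then localization and the cyclotomic trace give equivalences
\[
\cK(L_{T(n-1)}A^{h\Z})\xleftarrow{\ \simeq\ }\cK(A^{h\Z})\xrightarrow{\ \simeq\ }L_{T(n)}\TC(A^{h\Z}).
\]

\item Cyclotomic redshift~\cite{BCSY}. For a $T(n-1)$-local commutative ring $A$, there are natural equivalences $\cK(A[\omega_{p^s}])\simeq\cK(A)[\omega_{p^s}]$ of commutative $\cK(A)$-algebras. They are $(\Z/p^s)^\times$-equivariant and compatible as $s$ varies. The roots of unity have height $n-1$ on the left and height $n$ on the right.

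\item The Polynomial THH and Detection theorems of~\cite{HW}. The homotopy ring of $X=\THH(BP\langle n-1\rangle/MU)$ is, before $p$-completion, polynomial over $\Z_{(p)}[v_1,\dots,v_{n-1}]$ on generators of even degree, one of which is $\sigma^2v_n$. There is an isomorphism $\pi_*X^{hS^1}\cong(\pi_*X)[[t]]$ of $\Z_{(p)}[v_1,\dots,v_{n-1}]$-algebras that takes the complex orientation to $t$ and $v_n$ to $t\,\sigma^2v_n$.
\end{enumerate}

It is convenient to enlarge the residue field. For a perfect field $\kappa$ of characteristic $p$, let $\Sp(\kappa)$ denote its spherical Witt vectors. Then $\THH(\Sp(\kappa))=\Sp(\kappa)$, with trivial circle action. Put $\Rb=R\sm\Sp(\Fb)$, with $\Z$ acting only on $R$. By (A), for large $k$ there is a $p^k\Z$-equivariant equivalence of rings
\[
L_{T(n-1)}\Rb\simeq E^{h\mu}.
\]

\begin{lemma}\label{le:bounded}
If $V$ is finite of type $n+1$, then $V\sm\TC(\Rb^{B\Z})$ is bounded.
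\end{lemma}

\begin{proof}
Put $Z=V\sm\THH(R^{B\Z})$. By (B), $Z$ is bounded below and $\TR(Z)$ is bounded. Let $\kappa$ be a finite field. Then $\Sp(\kappa)$ is a finite wedge of copies of $\Sp$, and its cyclotomic Frobenius differs from the trivial one by an automorphism. Write $\TR$ as an iterated pullback of homotopy fixed points over Tate constructions~\cite{NS}, and twist successive terms by powers of this automorphism. This shows that $\TR(Z\sm\Sp(\kappa))\simeq\TR(Z)\sm\Sp(\kappa)$.

Since $\TC$ is the fibre of a self-map of $\TR$, the spectra $\TC(Z\sm\Sp(\kappa))$ are bounded uniformly in $\kappa$. Now pass to the colimit over $\kappa\subset\Fb$. This is allowed because $\TC/p$ preserves colimits of connective cyclotomic spectra~\cite[Theorem~2.7]{CMM}.
\end{proof}

\subsection{Transfers}

Let $\Gamma$ be an infinite cyclic group with generator $\gamma$. Put
\[
\Gamma_j=p^j\Gamma,\qquad G_j=\Gamma/\Gamma_j,\qquad\Lambda_j=\Sp^{B\Gamma_j},\qquad\Theta_j=\THH(\Lambda_j).
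\]
For a ring $A$ with a $\Gamma$-action, put $A_j=A^{h\Gamma_j}$.

The $\Gamma$-spectrum $M(p)\sm\Sp^{G_j}$ is compact, and $\gamma-1$ acts nilpotently on its homotopy. It therefore lies in the thick subcategory generated by the sphere with trivial action. It follows that $\Lambda_j/p$ is a perfect $\Lambda_0$-module and that, after $p$-completion,
\begin{equation}\label{eq:base}
A_0\sm_{\Lambda_0}\Lambda_j\simeq A_j.
\end{equation}
Taking $A$ to be coinduced from $\Gamma_j$ gives $\Lambda_j\sm_{\Lambda_0}\Lambda_j\simeq\prod_{G_j}\Lambda_j$.

Let $\cP(A)\subset\Perf(A)$ consist of the perfect modules on which $p$ is nilpotent. The quotient is $\Perf(A[1/p])$ up to retracts. So the inclusion induces an equivalence on $\THH$ and $\TC$, and on $\cK$ by Mitchell's theorem~\cite{Mi}. Extension and restriction of scalars are $\Perf(\Lambda_0)$-linear functors $\cP(\Lambda_0)\rightleftarrows\cP(\Lambda_j)$. Tensoring them with $\Perf(A_0)$ gives functors
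\[
u_j\colon\cP(A_0)\to\cP(A_j),\qquad\tau_j\colon\cP(A_j)\to\cP(A_0).
\]
We use the same names for the maps they induce on $\cK$, $\THH$ and $\TC$. These maps are natural in $A$ and commute with the cyclotomic trace.

We need two further properties. First, \eqref{eq:base} gives
\begin{equation}\label{eq:thh}
\THH(A_j)\simeq\THH(A_0)\sm_{\Theta_0}\Theta_j,
\end{equation}
and under this equivalence $u_j$ and $\tau_j$ are induced by the corresponding maps $\Theta_0\rightleftarrows\Theta_j$ of cyclotomic $\Theta_0$-modules. Second, the splitting of $\Lambda_j\sm_{\Lambda_0}\Lambda_j$ gives $u_j\tau_j\simeq\bigoplus_{g\in G_j}g$ as functors, linearly over $\Perf(A_0)$ when $A$ is commutative. So for commutative $A$ we have
\begin{equation}\label{eq:sum}
u_j\tau_j=\sum_{g\in G_j}g,
\end{equation}
both as $\cK(A_0)$-linear maps on $\cK(A_j)$ and as $\THH(A_0)$-linear maps on $\THH(A_j)$. We will recognize $\tau_j$ from this formula by means of the next lemma.

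\begin{lemma}\label{le:unique}
Let $u\colon B\to B'$ be a map of commutative algebras in a presentably symmetric monoidal stable $\infty$-category, with $B'$ dualizable over $B$. Then a $B$-linear map $\tau\colon B'\to B$ is determined up to homotopy by the $B$-linear map $u\tau$.
\end{lemma}

\begin{proof}
Composition with $u$ is the map $DB'\to DB'\sm_BB'$. It is split by the action of $B'$ on its dual.
\end{proof}

\subsection{The trivial action}

The following computation is the source of the strict inclusions.

\begin{prop}\label{pr:trivial}
Let $\Gamma$ act trivially on $\Rb$. Let $F$ be finite of type $n$, and let $y\colon S^i\to F$ be nonzero in $K(n)$-homology. Regard $y$ as an element of $\pi_i(F\sm\TC(\Rb_0))$. Then for each $j\geq0$, the class $\tau_ju_j(y)$ is not in the image of $\tau_{j+1}$.
\end{prop}

\begin{proof}
Suppose that it is. Fix $m>j+1$. Let $H\subset S^1$ be the subgroup of order $p^m$, and let $H_l\subset H$ be the subgroup of index $p^l$. We first turn our assumption into a statement about transfers for $H$.

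The ring $\Theta_0$ is the colimit, in commutative rings, of the constant diagram $\Lambda_0$ indexed by $S^1$. Each point of $B\Gamma$ gives an evaluation map $\Lambda_0\to\Sp$. So the map
\[
f\colon S^1\to S^1/H\simeq B\Gamma
\]
of degree $p^m$ defines an $H$-equivariant map of commutative rings $\Theta_0\to\Sp$, where $H$ acts trivially on $\Sp$.

Let $l\leq m$. Then $\Theta_l\sm_{\Theta_0}\Sp$ is the colimit over $z\in S^1$ of the base changes of $\Lambda_l$ along evaluation at $f(z)$. By~\eqref{eq:base}, such a base change is $\Sp^T$, where $T$ is the fibre of $B\Gamma_l\to B\Gamma$ over $f(z)$. The functor $T\mapsto\Sp^T$ takes finite limits of finite sets to colimits of commutative rings. So the colimit is the ring of functions on the set of lifts of $f$ to $B\Gamma_l$. This set is a $G_l$-torsor on which $H$ acts transitively. Hence
\[
\Theta_l\sm_{\Theta_0}\Sp\simeq\Sp^{H/H_l}.
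\]
Under this base change $u_l$ becomes the diagonal $\Sp\to\Sp^{H/H_l}$. By~\eqref{eq:sum} and Lemma~\ref{le:unique}, applied in spectra with an $H$-action, $\tau_l$ becomes the sum map.

Let $X$ be as in (E). Choose a retraction of spectra $\Sp(\Fb)\to\Sp$ of the unit. It gives a unit-preserving $S^1$-map $\THH(\Rb)\to X$. We obtain maps
\[
\TC(\Rb_l)\to(\Theta_l\sm\THH(\Rb))^{hS^1}\to(\Sp^{H/H_l}\sm X)^{hH}=X^{hH_l},
\]
which carry $u_l$ and $\tau_l$ to restriction and transfer.

Write $a_l=[p^l](t)\in\pi_{-2}MU^{hS^1}$. The transfer of $1$ from $H_j$ to $H$ is the power series $b=a_m/a_{m-j}$, by Quillen's formula~\cite{Qu}. The class $a_{m-j-1}$ restricts to zero on $H_{j+1}$, so it annihilates all transfers from that subgroup. Our assumption therefore gives $a_{m-j-1}\,b\,y=0$ in $\pi_*(F\sm X^{hH})$. By the Gysin sequence, $X^{hH}$ is the cofibre of multiplication by $a_m$ on $X^{hS^1}$. Thus
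\begin{equation}\label{eq:div}
a_{m-j-1}\,b\,y\in a_m\,\pi_*(F\sm X^{hS^1}).
\end{equation}

Next we remove $F$. Let $Q=MU_{(p)}/(p,v_1,\dots,v_{n-1})$, so that $v_n^{-1}Q$ is a wedge of suspensions of $B(n)$. For finite $V$, the module $B(n)^*V$ is free, of the same rank as $K(n)^*V$~\cite{JW}. Since $y^*$ is nonzero on $K(n)^*F$, comparing ranks for $F$ and the cofibre of $y$ shows that $y^*$ is nonzero on $B(n)^*F$. Its cokernel is then a torsion submodule of the free module given by the cofibre, so $y^*$ is onto. Hence there is a class $\phi\in Q^*F$ with $y^*\phi=v_n^s$ for some $s$. Note that $\phi$ and $s$ do not depend on $m$.

By (E), the homotopy of $Q\sm_{MU}X^{hS^1}$ is the graded ring $\cO=P[[t]]$, where $P$ is a polynomial algebra over $\F_p$. In particular $\cO$ is a domain. The class $\phi$ induces a $\pi_*MU^{hS^1}$-linear map $\pi_*(F\sm X^{hS^1})\to\cO$ sending $y$ to $v_n^s$. Applying it to~\eqref{eq:div} gives
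\begin{equation}\label{eq:div2}
a_{m-j-1}\,b\,v_n^s\in b\,a_{m-j}\,\cO.
\end{equation}

Let $\nu$ be the $t$-adic valuation on $\cO$. By (E), $\nu(v_n)=1$. Every element of $MU_*$ of positive degree has valuation at least $1$, because the map $MU_*\to P$ factors through $BP\langle n-1\rangle_*/(p,v_1,\dots,v_{n-1})=\F_p$. Modulo $(p,v_1,\dots,v_{n-1})$, the series $[p](x)$ begins with a unit multiple of $v_nx^{p^n}$, and its later coefficients have positive degree. Therefore
\[
\nu(a_0)=1,\qquad\nu(a_{l+1})=1+p^n\nu(a_l).
\]
In particular $a_m$ and $b$ are nonzero in $\cO$. Cancelling $b$ in~\eqref{eq:div2}, we find that
\[
\nu(a_{m-j-1})+s\geq1+p^n\nu(a_{m-j-1}).
\]
This is false for large $m$.
\end{proof}

\subsection{Adams operations}

We now carry Proposition~\ref{pr:trivial} over to the action in (A). The comparison in a range of degrees follows the idea of~\cite[Corollary~4.33]{BHLS}. The additional point is that, by~\eqref{eq:thh}, a single choice of $k$ controls all of the transfers.

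\begin{prop}\label{pr:adams}
Let $U$ be finite of type $n$ and put $F=DU\sm U$. Let $\Gamma=p^k\Z$ act on $\Rb$ by Adams operations, with $k$ sufficiently large. Then for every $j\geq0$, the image of $\tau_ju_j$ in $\pi_*(F\sm\cK(\Rb_0))$ is not contained in the image of $\tau_{j+1}$.
\end{prop}

\begin{proof}
Let $v\colon\Sigma^dF\to F$ be a $v_n$-self map, with $d>0$. By Lemma~\ref{le:bounded}, the homotopy of $F/v\sm\TC(\Rb^{B\Z})$ lies in some range of degrees $[c,c')$. Choose a positive multiple $i$ of $d$ with $i\geq c'$, and then choose $N$ with $i-Nd<c$. Take $k$ large enough that (B) holds from $k$ on for both $F/v$ and $F/v^N$.

Write $M_j$ for $\TC(\Rb_j)$ formed with the Adams action, and $M_j'$ for the same spectrum formed with the trivial action. Each $M_j'$ is equivalent to $\TC(\Rb^{B\Z})$. Smash the equivalence in (B) with $\THH(\Sp(\Fb))$, extend scalars along $\Theta_0\to\Theta_j$, and apply $\TC$. By~\eqref{eq:thh} this gives equivalences
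\[
F/v^a\sm M_j\simeq F/v^a\sm M_j'\qquad(a=1,N),
\]
for all $j$, which commute with $u_j$ and $\tau_j$.

Let $M$ be $M_j$ or $M_j'$. Then $F\sm M$ is bounded below, and the homotopy of $F/v\sm M$ lies in degrees $[c,c')$. Since $d>0$, the lowest homotopy group of $F\sm M$ survives modulo $v$, so it lies in degree at least $c$. By the choice of $N$, we get $\pi_i(F\sm M)\cong\pi_i(F/v^N\sm M)$. Also, $v$ acts bijectively on $\pi_*(F\sm M)$ from degree $c'$ on, so $\pi_i(F\sm M)\cong\pi_i(v^{-1}F\sm M)$. Together with (C), these facts give isomorphisms
\[
\pi_i(F\sm\cK(\Rb_j))\cong\pi_i(F\sm M_j)\cong\pi_i(F/v^N\sm M_j)\cong\pi_i(F\sm M_j'),
\]
which commute with $u_j$ and $\tau_j$. Now apply Proposition~\ref{pr:trivial}, taking $y$ to be $v^{i/d}$ applied to the unit $S^0\to F$.
\end{proof}

It remains to identify these transfers with base changes of the Galois traces. Put $L=E^{h\mu}$ and $B_j=\cK(L_j)$. These are commutative rings. By (A) and (C), we have $B_j\simeq\cK(\Rb_j)$, compatibly with $u_j$ and $\tau_j$. The use of cyclotomic redshift in the next proof is modelled on~\cite[Section~6]{BHLS}.

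\begin{prop}\label{pr:galois}
For $\Gamma=p^k\Z$ with $k$ large, there are an integer $r$ and a map of commutative rings $\Phi_r\to B_0$ such that $B_0\sm_{\Phi_r}\Phi_{r+j}\simeq B_j$ for all $j$. Under these equivalences, the inclusion $\Phi_r\to\Phi_{r+j}$ and the trace $\tr_j$ induce $u_j$ and $\tau_j$.
\end{prop}

\begin{proof}
Let $\Phi_s'$ be the analog of $\Phi_s$ at height $n-1$. There are compatible maps $\Phi_s'\to E$. They are equivariant for the Morava stabilizer group, which acts on the source through the determinant~\cite[Section~5]{CSY}, regarded as a character $\chi$ with values in $\Z_p^\times/\Delta\cong\Z_p$.

The character $\chi$ vanishes on the finite group $\mu$. It does not vanish on $\ell$, whose determinant is $\ell^{n-1}$. So $\chi(\Gamma)$ is dense in $p^r\Z_p$ for some $r$, and $\chi$ identifies $G_j$ with the Galois group of $\Phi_{r+j}'$ over $\Phi_r'$. Taking fixed points gives compatible $G_j$-equivariant maps $\Phi_{r+j}'\to L_j$. Since $L$ is a $\Phi_{r+j}'$-algebra and $B\Gamma$ is a finite complex,
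\begin{equation}\label{eq:lower}
L_0\sm_{\Phi_r'}\Phi_{r+j}'\simeq(L\sm_{\Phi_r'}\Phi_{r+j}')^{h\Gamma}\simeq\Bigl(\prod_{G_j}L\Bigr)^{h\Gamma}\simeq L_j.
\end{equation}

Apply (D) first to $L_0\sm\Phi_s'$ and then to $L_0$. This gives $\Z/p^s$-equivariant equivalences
\[
\cK(L_0\sm\Phi_s')\simeq\cK(L_0[\omega_{p^{s+e}}])^{h\Delta}\simeq B_0\sm\Phi_s,
\]
which are compatible in $s$. The ring $L_0\sm\Phi_r'$ is a product of copies of $L_0$, and the map $\Phi_r'\to L_0$ selects one factor. By~\eqref{eq:lower}, the corresponding factor of $L_0\sm\Phi_{r+j}'$ is $L_j$. Since $\cK$ preserves finite products, we obtain a map $B_0\sm\Phi_r\to B_0$ along which $B_0\sm\Phi_{r+j}$ base changes to $B_j$, as a $B_0$-algebra with a $G_j$-action.

In particular $B_j$ is dualizable over $B_0$, with unit $u_j$. Both $\tau_j$ and the base change of $\tr_j$ satisfy~\eqref{eq:sum}, so they agree by Lemma~\ref{le:unique}.
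\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:trace}]
Take $k$ large enough for Propositions~\ref{pr:adams} and~\ref{pr:galois}, and take $r$ from the latter. The class $1_U\sm\tr_j(1)$ lies in $D_j$ by definition. Suppose that it lies in $D_{j+1}$. Extending $\Phi_r$-linearly, we see that the composite
\[
U\sm\Phi_r\to U\sm\Phi_{r+j}\xrightarrow{\ \tr_j\ }U\sm\Phi_r
\]
factors through $U\sm\tr_{j+1}$ as a map of $\Phi_r$-modules. Extend scalars to $B_0$ and smash with $DU$. By Proposition~\ref{pr:galois}, the self-map $\tau_ju_j$ of $DU\sm U\sm B_0$ then factors through $\tau_{j+1}$. This contradicts Proposition~\ref{pr:adams}.
\end{proof}

\end{document}
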